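# Sharp covering estimates and lower intermediate dimensions of infinitely generated self-conformal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Rutar determined the covering numbers $N_r(\Lambda)$ of the limit set of an infinite conformal iterated function system up to a factor $r^{o(1)}$. We determine them up to a constant factor under the strong open set condition, which is automatic on the line. Without that condition the loss is at most logarithmic, and this is optimal. We also extend their formula to covers using an arbitrary range of scales and to a class of overlapping systems. For every $\theta\in(0,1]$ this gives a formula for the lower $\theta$-intermediate dimension, a criterion for it to equal the upper one, and its exact range of possible values.

## 1. Introduction

### Setting

Let $X\subset\mathbb R^d$ be compact and connected with more than one point, and let $I$ be a countable set with at least two elements. A *conformal system* is a family of uniform contractions $S_i:X\to X$, $i\in I$, which extend to conformal $C^{1+\varepsilon}$ diffeomorphisms from a bounded connected open set $V\supset X$ into $V$.

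For a word $w=i_1\cdots i_n$ put $S_w=S_{i_1}\circ\dots\circ S_{i_n}$ and $\rho_w=\sup_X\|S_w'\|$. The empty word is allowed and has $\rho_w=1$. We assume $\xi:=\sup_i\rho_i<1$ and bounded distortion: $\|S_w'(x)\|\le K\|S_w'(y)\|$ for all $w$ and all $x,y\in V$.

The system is a *CIFS* if, with $U=\operatorname{int}X$, it also satisfies:

- the open set condition: the sets $S_i(U)$ are disjoint subsets of $U$;
- the cone condition: $\inf_{x\in X,\,0<t<1}t^{-d}\mathcal L^d(U\cap B(x,t))>0$.

Let $\Lambda$ be the limit set, $x_i$ the fixed point of $S_i$, and
$$F=\{x_i:i\in I\},\qquad h=\dim_{\mathrm H}\Lambda,\qquad P(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\rho_w^t .$$
For a CIFS, $h=\inf\{t:P(t)<0\}>0$, and $h$ is the supremum of $\dim_{\mathrm H}\Lambda_J$ over finite subsystems $J\subset I$ [MU1, Theorem 3.15]. A CIFS satisfies the *strong open set condition* (SOSC) if $\Lambda\cap U\neq\varnothing$. This always holds when $d=1$, since $X$ is then an interval and $\Lambda$ is infinite.

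For $0<r\le R$ define, using open balls,
$$H^s_{r,R}(E)=\inf\Big\{\sum_j t_j^s: E\subset\bigcup_jB(y_j,t_j),\ r\le t_j\le R\Big\}.$$
Thus $H^0_{r,r}=N_r$ is the usual covering number. The lower intermediate dimension [FFK] is
$$\underline{\dim}_\theta E=\inf\{s\ge0:\liminf_{r\to0}H^s_{r,r^\theta}(E)=0\},\qquad 0<\theta\le1.$$
The upper one, $\overline{\dim}_\theta E$, is defined with $\limsup$. For $\theta=1$ these are the box dimensions. Constants implicit in $\lesssim$ and $\asymp$ never depend on scales or words.

### Previous results

For a CIFS, Mauldin and Urbański [MU2] proved $\overline{\dim}_{\mathrm B}\Lambda=\max\{h,\overline{\dim}_{\mathrm B}F\}$. Banaji and Fraser [BF] proved the same formula for $\overline{\dim}_\theta$. The main theorem of Banaji and Rutar [BR, Theorem C] states that
$$N_r(\Lambda)=r^{o(1)}\sup_{r\le\rho\le1}\rho^{-h}N_{r/\rho}(F).\tag{1.1}$$
From it they deduce a criterion for existence of the box dimension and the sharp range of the lower box dimension [BR, Theorems B and D]. They leave open the lower intermediate dimensions, the remaining part of [BF, Question 3.7]. Both papers also ask about overlapping systems.

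Orgoványi and Rutar [OR] later proved a localised analogue of (1.1) for finitely generated inhomogeneous attractors, again with error $r^{o(1)}$.

Finer asymptotics are known in special cases. Kesseböhmer and Kombrink [KK] give sufficient conditions for Minkowski measurability of infinite conformal systems; one of their hypotheses is a power-saving bound. Bárány, Käenmäki and Nissinen [BKN], extending Lalley [La], give an integral test for finiteness of $\lim r^hN_r$ for finitely generated inhomogeneous self-similar sets.

### New results

Put
$$\tau(r)=\sum_{\rho_w\ge r}N_{r/\rho_w}(F),\qquad \Sigma^s_{r,R}=\sum_{\rho_w\ge R}\rho_w^s\,H^s_{r/\rho_w,R/\rho_w}(F).$$

**Theorem 1.** *Consider a CIFS, and let $0\le s\le d$ and $0<r\le R\le1$.*

*(a) Under the SOSC,*
$$\Sigma^s_{r,R}\lesssim H^s_{r,R}(\Lambda)\lesssim\Sigma^s_{r,R}+\sum_{r\le\rho_w<R}\rho_w^s .$$
*In particular, $N_r(\Lambda)\asymp\tau(r)$.*

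*(b) Without the SOSC, the same inequalities hold with the left side divided by $\log(e/R)$.*

*(c) There is a CIFS of similarities in $\mathbb R^2$ with $N_r(\Lambda)\asymp\tau(r)/\log(e/r)$.*

**Corollary 2.** *Suppose a CIFS satisfies the SOSC, $P(h)=0$ and $\sum_i\rho_i^h\log(1/\rho_i)<\infty$. Then*
$$N_r(\Lambda)\asymp r^{-h}\Big(1+\int_r^1t^{h-1}N_t(F)\,dt\Big).\tag{1.2}$$
*Suppose also that the maps are similarities and that the numbers $\log\rho_i$ lie in no discrete subgroup of $\mathbb R$. Let $\Lambda^{(r)}$ be the $r$-neighbourhood of $\Lambda$. Then $r^hN_r(\Lambda)$ and $r^{h-d}\mathcal L^d(\Lambda^{(r)})$ have limits in $(0,\infty]$ as $r\to0$. These limits are finite if and only if $\int_0^1t^{h-1}N_t(F)\,dt<\infty$.*

For instance, if $N_t(F)\asymp t^{-h}$, then (1.2) gives $N_r(\Lambda)\asymp r^{-h}\log(e/r)$, a correction that (1.1) cannot detect.

The remaining results need no separation condition. Let $G$ be the set of distinct maps $S_w$, and let $\delta=\inf\{t\ge0:\sum_{g\in G}\rho_g^t<\infty\}$. The sets $g(X)$ with $\rho_g\le\xi^n$ cover $\Lambda$ for every $n$, so $h\le\min\{d,\delta\}$. We assume only that there is *no dimension drop*:
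$$\sup_{J\subset I\text{ finite}}\dim_{\mathrm H}\Lambda_J=\min\{d,\delta\}.\tag{ND}$$
Both sides then equal $h$.

Every CIFS satisfies (ND), because $\sum_w\rho_w^t<\infty$ exactly when $P(t)<0$. So does every system of similarities of $\mathbb R$ with algebraic ratios and no exact overlaps, however much its pieces intersect. In that case $\delta$ is the supremum of the similarity dimensions $s_J$ of the finite subsystems, and $\dim_{\mathrm H}\Lambda_J=\min\{1,s_J\}$ by Rapaport [Ra]. The entropy-rate formula in the preprint [OA] would remove the algebraicity assumption. Our proofs use neither [Ra] nor [OA].

**Theorem 3.** *Let a conformal system satisfy (ND), let $h\le s\le d$, and put*
$$M^s_{r,R}=\sup_{r\le\rho\le1}\rho^{s-h}H^s_{r/\rho,R/\rho}(F).$$
*Then for every $\varepsilon>0$ and all $0<r\le R\le1$,*
$$r^{\varepsilon}M^s_{r,R}\lesssim_\varepsilon H^s_{r,R}(\Lambda)\lesssim_\varepsilon r^{-\varepsilon}M^s_{r,R}.$$

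Formula (1.1) is the special case of a CIFS with $r=R$.

**Theorem 4.** *Let a conformal system satisfy (ND) with $h>0$. Fix $\theta\in(0,1]$ and put $a=\underline{\dim}_\theta F$ and $b=\overline{\dim}_\theta F$.*

*(a) We have $\overline{\dim}_\theta\Lambda=\max\{h,b\}$. The dimension $\underline{\dim}_\theta\Lambda$ is the unique $s\in[h,d]$ with*
$$\liminf_{r\to0}\frac{\log M^s_{r,r^\theta}}{\log(1/r)}=0 .$$

*(b) We have $\underline{\dim}_\theta\Lambda=\overline{\dim}_\theta\Lambda$ if and only if $b\le\max\{a,h\}$. If $b>\max\{a,h\}$, then*
$$\max\{a,h\}\le\underline{\dim}_\theta\Lambda\le\beta<b,$$
*where $\beta$ is the least $s\in[\max\{a,h\},b)$ such that*
$$Q(s):=\frac{d(s-a)}{d-s}\Big(d-h+\theta\,\frac{(d-b)(s-h)}{b-s}\Big)\ \ge\ \theta h(d-a).$$

*(c) These bounds are sharp. Given $\theta\in(0,1]$, $0<h<b\le d$ and $0\le a<b$, every number in $[\max\{a,h\},\beta]$ equals $\underline{\dim}_\theta\Lambda$ for some CIFS of similarities in $\mathbb R^d$ with these values of $h,a,b$.*

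The function $Q$ is continuous and strictly increasing on $[\max\{a,h\},b)$, and tends to infinity at $b$. So $\beta$ is well defined. For $\theta=1$ one finds
$$\beta=h+\frac{(b-h)(d-h)a}{db-ha},$$
which recovers [BR, Theorems B and D].

A new phenomenon appears for $\theta<1$. If $0<a<h<b$, then $Q(h)=d(h-a)$. Hence the values $h,a,b$ force $\underline{\dim}_\theta\Lambda=h$ exactly when
$$\theta\le \frac{d(h-a)}{h(d-a)}.$$
This threshold is less than $1$ and does not depend on $b$.

Several ingredients are borrowed. Sums like $\tau$, for high iterates of the system, appear in [BR], as does the use of discretised Moran sets as sets of fixed points. The logarithmic coordinates of Sections 6 and 7 follow [OR]. Inserting a word whose cylinder lies inside $U$ is a standard use of the SOSC; see for example [BKN].

## 2. Preliminaries

We use the following standard facts [MU1, §2], [BF, §2]. The first three need no separation. Two words are *incomparable* if neither is a prefix of the other, and an *antichain* is a set of pairwise incomparable words.

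- **(S1)** $K^{-1}\rho_v\rho_w\le\rho_{vw}\le\rho_v\rho_w$.
- **(S2)** $|S_wx-S_wy|\asymp\rho_w|x-y|$ for $x,y\in X$.
- **(S3)** $S_w(B(x,t))\supset B(S_wx,K^{-1}\rho_wt)$ for $x\in X$ and $t\le\operatorname{dist}(X,\partial V)$.
- **(S4)** In a CIFS, let $w$ range over an antichain of words with $\rho_w\ge ct$. Then a ball of radius $t$ meets $O_c(1)$ of the sets $S_w(X)$.

In a CIFS the cone condition gives $X=\overline U$. Hence $S_v(X)\cap S_w(U)=\varnothing$ whenever $v$ and $w$ are incomparable.

For $0\le s\le d$, the set function $H=H^s_{r,R}$ is monotone and subadditive, and $H(E)\ge r^sN_R(E)$. It also has the following properties.

- **(H1)** If $E$ lies in a ball of radius $Ct$ with $t\in[r,R]$, then $H(E)\lesssim_Ct^s$.
- **(H2)** Replacing $E$ by its $Cr$-neighbourhood, or by a $C$-bi-Lipschitz image, changes $H(E)$ by a factor bounded in terms of $C$.
- **(H3)** For $E\subset X$, we have $H(S_wE)\asymp H(\rho_wE)=\rho_w^sH^s_{r/\rho_w,R/\rho_w}(E)$.
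- **(H4)** If $E_j\subset E$ and each ball of radius $R$ meets at most $m$ of the $E_j$, then $\sum_jH(E_j)\le mH(E)$.

The first two hold because a ball of radius $Ct$ is covered by $O_C(1)$ balls of radius $t$. The third follows from (H2) and (S2). For the fourth, take a cover of $E$ and assign to each $E_j$ the balls that meet it.

Each $S_w(F)$ is contained in $\Lambda$. Conversely, for $r\le1$,
$$\Lambda\text{ lies in the }Cr\text{-neighbourhood of }\bigcup_{\rho_w\ge r}S_w(F).\tag{2.1}$$
To see this, take an address of $x\in\Lambda$. Let $w$ be its longest prefix with $\rho_w\ge r$, and let $i$ be the next letter. Both $x$ and $S_w(x_i)$ lie in $S_{wi}(X)$, which has diameter $O(r)$.

Write $\mathcal T_t=\{w:\rho_w\ge t\}$ and $W(t)=\#\mathcal T_t$.

**Lemma 5.** *For a CIFS and $0<t\le1$, there is an antichain of at least $W(t)$ words, each with $\rho_w\gtrsim t$. Consequently $W(t)\lesssim N_t(\Lambda)$.*

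*Proof.* The set $\mathcal T_t$ is closed under prefixes. It is finite, because its words have bounded length and, by (S4), there are finitely many of each length.

Fix two letters $1,2\in I$. The $2W(t)$ words $wj$ with $w\in\mathcal T_t$ and $j\in\{1,2\}$ are distinct, so at least $W(t)$ of them lie outside $\mathcal T_t$. All their proper prefixes lie in $\mathcal T_t$, so they form an antichain. By (S1), they satisfy $\rho_{wj}\gtrsim t$. Every cylinder meets $\Lambda$, so (S4) gives the last claim. ∎

## 3. Proof of Theorem 1

Write $H=H^s_{r,R}$. By (H3), $\Sigma^s_{r,R}\asymp\sum_{w\in\mathcal T_R}H(S_wF)$.

**Upper bound.** By (2.1) and (H2), $H(\Lambda)\lesssim\sum_{\rho_w\ge r}H(S_wF)$. By (H1), each term with $r\le\rho_w<R$ is $O(\rho_w^s)$.

**Lower bound in (b).** Words in $\mathcal T_R$ have $O(\log(e/R))$ possible lengths, and the words of one length form an antichain. By (S4), a ball of radius $R$ meets $O(\log(e/R))$ of the sets $S_w(F)$ with $w\in\mathcal T_R$. Now apply (H4).

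**Lower bound in (a).** We replace the sets $S_w(F)$ by subsets of $\Lambda$ with bounded overlap.

Take a sufficiently long prefix $u$ of an address of a point of $\Lambda\cap U$, so that $S_u(X)\subset U$ and $K\rho_u\le1$. By compactness and (S3), there is $c>0$ such that
$$B(y,c\rho_w)\subset S_w(U)\quad\text{for all words }w\text{ and all }y\in S_{wu}(X).\tag{3.1}$$
For $w\in\mathcal T_R$ set
$$F_w=\{x_i:\rho_{wi}<R\},\qquad E_w=S_{wu}(F_w)\subset\Lambda .$$
By (S1) and (S2), $E_w$ is bi-Lipschitz equivalent to $S_w(F_w)$, uniformly in $w$. Therefore
$$H(S_wF)\lesssim H(E_w)+r^s\,\#\{i:wi\in\mathcal T_R\}.$$
Summing over $w$ gives
$$\Sigma^s_{r,R}\lesssim\sum_{w\in\mathcal T_R}H(E_w)+r^sW(R).$$
By Lemma 5, $r^sW(R)\lesssim r^sN_R(\Lambda)\le H(\Lambda)$. By (H4), it remains to show that for every ball $B$ of radius $R$ the set
$$\mathcal A=\{w\in\mathcal T_R:E_w\cap B\ne\varnothing\}$$
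has bounded cardinality.

Suppose $w,w'\in\mathcal A$ and $|w'|>|w|+|u|$. Choose $y=S_{wu}(x_i)\in E_w\cap B$ with $\rho_{wi}<R$, and choose $y'\in E_{w'}\cap B$. Then $y\in S_{wui}(X)$, and
$$\rho_{wui}\le\rho_w\rho_u\rho_i\le K\rho_u\rho_{wi}<R\le\rho_{w'}.$$
So $wui$ is not a prefix of $w'$. Since $|w'|\ge|wui|$, the two words are incomparable, and hence $y\notin S_{w'}(U)$. By (3.1), $c\rho_{w'}\le|y-y'|<2R$.

Thus, in any chain of $\mathcal A$ under the prefix order, all but the first $|u|+1$ words satisfy $R\le\rho_{w'}<2R/c$. Along a chain, $\rho$ is multiplied by at most $\xi$ at each step. So chains in $\mathcal A$ have bounded length.

The maximal elements of $\mathcal A$ form an antichain, so their number is bounded by (S4). Every element of $\mathcal A$ is a prefix of a maximal one. Hence $\#\mathcal A=O(1)$, which proves (a).

**The example for (c).** On the alphabet $\{0,1,2\}$, give the letters $0,1$ height $+1$ and the letter $2$ height $-1$. The height of a word is the sum of the heights of its letters. Let $\mathcal P$ be the set of nonempty words all of whose nonempty prefixes have positive height. Let $\mathcal C\subset\mathcal P$ consist of those of height exactly $1$. We use three facts.

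1. $\mathcal P$ contains at least $3^{n-1}$ words of length $n$. Indeed, by the gambler's ruin formula, a walk from $0$ with upward probability $2/3$ is positive at all positive times with probability $1/3$.
2. Every $p\in\mathcal P$ is a prefix of a word of $\mathcal C$: append letters $2$.
3. Every $p\in\mathcal P$ is a concatenation of words of $\mathcal C$: cut after the last visit to each height $1,2,\dots$, up to the height of $p$.

Let $\varphi_j(x)=(x+4j)/9$ for $j=0,1,2$. Let $Y\subset[0,1]$ be the compact set coded by the sequences whose nonempty prefixes all lie in $\mathcal P$. Define
$$X=\{(x,y):\operatorname{dist}(x,Y)\le y\le1\},\qquad S_c(x,y)=(\varphi_c(x),9^{-|c|}y)\quad(c\in\mathcal C).$$
The compact set $X$ is a union of translates of one triangle, all containing $(1/2,1)$. So it is connected and satisfies the cone condition. Since $\varphi_c(Y)\subset Y$,
$$S_c(X)=\{(x,y):\operatorname{dist}(x,\varphi_cY)\le y\le9^{-|c|}\}\subset X.$$

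Let $c\ne c'$ with $|c|\le|c'|=n$. The codes of a point of $\varphi_cY$ and a point of $\varphi_{c'}Y$ differ within the first $n$ letters. Otherwise $c'=cp$ with $p\in\mathcal P$, and $c'$ would have height at least $2$. Hence $\operatorname{dist}(\varphi_cY,\varphi_{c'}Y)\ge3\cdot9^{-n}$. A common point of $S_c(X)$ and $S_{c'}(X)$ would force this distance to be at most $2\cdot9^{-n}$. So the images are disjoint and we have a CIFS.

We have $F\subset\Lambda\subset Y\times\{0\}$. By fact 2, $F$ meets $\varphi_p([0,1])\times\{0\}$ for every $p\in\mathcal P$. Fact 1 then gives $N_r(F)\asymp N_r(\Lambda)\asymp r^{-1/2}$. By facts 1 and 3, at least $3^{k-1}$ words over $\mathcal C$ have $\rho_w=9^{-k}$. Thus
$$\tau(r)\gtrsim\sum_{k\ge0:\,9^{-k}\ge r}3^k(9^kr)^{-1/2}\asymp r^{-1/2}\log(e/r).$$
The reverse inequality follows from (b). ∎

## 4. Proof of Corollary 2

**Counting words.** Since $P(h)=0$, there is a probability measure on $I^{\mathbb N}$ giving each cylinder $[w]$ mass $\asymp\rho_w^h$ [MU1, §3]. Applying it to the antichain of Lemma 5 gives $W(t)\lesssim t^{-h}$.

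The cylinders $[wi]$ with $w\in\mathcal T_t$ and $wi\notin\mathcal T_t$ partition $I^{\mathbb N}$. So
$$\sum_{w\in\mathcal T_t}\ \sum_{i:\,\rho_{wi}<t}\rho_{wi}^h\asymp1.\tag{4.1}$$
Let $0<\eta<1/K$. If $2^kt\le\rho_w<2^{k+1}t$ and $\rho_{wi}<\eta t$, then $\rho_i<K\eta2^{-k}$. For each $k$, the sum of $\rho_w^h$ over such $w$ is $O(1)$, by the upper bound on $W$. Hence the terms of (4.1) with $\rho_{wi}<\eta t$ contribute at most a constant times
$$\sum_{k\ge0}\ \sum_{\rho_i<K\eta2^{-k}}\rho_i^h\le\sum_{\rho_i<K\eta}\rho_i^h\big(1+\log_2(1/\rho_i)\big).$$
This bound is independent of $t$ and tends to $0$ with $\eta$. For a fixed small $\eta$, the remaining terms give $t^hW(\eta t)\gtrsim1$. Therefore $W(t)\asymp t^{-h}$ for $t\le1$.

**The integral formula.** Choose $q\in(0,1)$ so small that $W(qt)-W(t)\asymp t^{-h}$ for $t\le1$. For each $k\ge0$ with $q^k\ge r$, there are then $\asymp r^{-h}q^{kh}$ words with $q^{k+1}<r/\rho_w\le q^k$. (For the largest such $k$, these words form $\mathcal T_{r/q^k}$.) So
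$$\tau(r)\asymp r^{-h}\sum_{k\ge0:\,q^k\ge r}q^{kh}N_{q^k}(F).$$
Together with Theorem 1(a), this gives (1.2).

**The limits.** Let $n(r)$ denote either $N_r(\Lambda)$ or $r^{-d}\mathcal L^d(\Lambda^{(r)})$. These two quantities are comparable. Put $Z(t)=e^{-ht}n(e^{-t})$ for $t\ge0$ and $Z(t)=0$ for $t<0$.

If the integral diverges, (1.2) gives $Z(t)\to\infty$. Suppose it converges. Then $Z\asymp1$ on $[0,\infty)$, and we must show that $Z$ has a limit. We follow the classical Tauberian approach to renewal equations.

Let $\mu$ be the probability measure that puts mass $\rho_i^h$ at $\log(1/\rho_i)$ for each $i$. The sets $S_i(\Lambda)$ with $\rho_i<r$ lie in the $Cr$-neighbourhood of $F$. By subadditivity and scaling,
$$n(r)\le\sum_{\rho_i\ge r}n(r/\rho_i)+O(N_r(F)).$$
Thus $\Delta:=Z-\mu*Z$ satisfies $\Delta(t)\le Ce^{-ht}N_{e^{-t}}(F)$ for $t\ge0$. So the positive part of $\Delta$ is integrable.

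Put $k(u)=\mu((u,\infty))\mathbf 1_{u\ge0}$. By Fubini's theorem,
$$\int_0^T\Delta(t)\,dt=(k*Z)(T)\ge0 .$$
Hence the negative part of $\Delta$ is integrable too, and $k*Z$ has a finite limit at infinity.

We have $\int k=\sum_i\rho_i^h\log(1/\rho_i)\in(0,\infty)$. For $\omega\neq0$, the non-lattice hypothesis gives $\hat k(\omega)=(1-\hat\mu(\omega))/(\mathrm i\omega)\ne0$.

The Wiener–Pitt theorem [Ko, Chapter II] states the following. Suppose $k\in L^1$ has nowhere vanishing Fourier transform, $Z$ is bounded and slowly decreasing, and $k*Z$ converges at infinity. Then $Z$ converges at infinity. Here *slowly decreasing* means that $\liminf(Z(t+u)-Z(t))\ge0$ as $t\to\infty$ and $u\downarrow0$.

For covering numbers, $Z(t+u)\ge e^{-hu}Z(t)$ for $t,u\ge0$, so the theorem applies to $Z$. For volumes, $Z(t+u)\le e^{(d-h)u}Z(t)$, so it applies to $-Z$. ∎

## 5. Proof of Theorem 3

Write $H=H^s_{r,R}$ and $M=M^s_{r,R}$.

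**Upper bound.** If $h=d$, then $s=d$ and $H(\Lambda)\lesssim1$, while $\rho=r$ shows $M\ge1$. Otherwise $h=\delta$, and (2.1), (H2) and (H3) give
$$H(\Lambda)\lesssim\sum_{g\in G,\ \rho_g\ge r}\rho_g^sH^s_{r/\rho_g,R/\rho_g}(F)\le M\sum_{g\in G,\ \rho_g\ge r}\rho_g^h\le Mr^{-\varepsilon}\sum_{g\in G}\rho_g^{h+\varepsilon}.$$
The last sum is finite.

**Lower bound.** Let $\alpha=\max\{0,h-\varepsilon\}$. By (ND) and Frostman's lemma, there are a finite $J\subset I$ and a probability measure $\nu$ on $\Lambda_J$ with $\nu(B(x,t))\lesssim t^\alpha$ for all $x$ and $t$. Constants may now depend on $J$ and $\nu$.

Fix $\rho\in[r,1]$ and a cover of $\Lambda$ by balls $B_j$ of radii $t_j\in[r,R]$. Each $x\in\Lambda_J$ lies in some $S_w(X)$ with $\rho_w\asymp\rho$, because $J$ is finite. So $\Lambda\cap B(x,C\rho)$ contains $S_w(F)$, a uniformly bi-Lipschitz copy of $\rho F$. Since $\min\{t_j,\rho\}\in[r,R]$, (H1) and (H2) give
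$$H(\rho F)\lesssim\sum_{j:\,B_j\cap B(x,C\rho)\ne\varnothing}\min\{t_j,\rho\}^s .$$
Integrate over $x$ with respect to $\nu$. Since $s\ge\alpha$,
$$H(\rho F)\lesssim\sum_j\min\{t_j,\rho\}^s\max\{t_j,\rho\}^\alpha\le\rho^\alpha\sum_jt_j^s .$$
Taking the infimum over covers gives
$$H(\Lambda)\gtrsim\rho^{-\alpha}H(\rho F)\ge r^\varepsilon\rho^{s-h}H^s_{r/\rho,R/\rho}(F).$$
Now take the supremum over $\rho$. ∎

## 6. Proof of Theorem 4(a) and (b)

For real $p\le y$ put $\phi_E^s(p,y)=\log_2H^s_{2^{-y},2^{-p}}(E)$. For $h\le s\le d$, Theorem 3 says that, uniformly in $0\le p\le y$,
$$\phi^s_\Lambda(p,y)=\sup_{0\le z\le y}\big[\phi_F^s(p-z,y-z)-(s-h)z\big]+o(y).\tag{6.1}$$

For nonempty bounded $E$, let $\underline e_E(s)$ and $\overline e_E(s)$ be the lower and upper limits of $\phi^s_E(\theta v,v)/v$ as $v\to\infty$. Increasing $s$ by $t$ decreases each of them by an amount between $\theta t$ and $t$. They are nonnegative at $0$ and nonpositive at $d$. So each has a unique zero, and these zeros are $\underline{\dim}_\theta E$ and $\overline{\dim}_\theta E$. In particular,
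$$\sup_{0\le y\le v}\phi_F^t(\theta y,y)\le o(v)\qquad\text{for }t\ge b.\tag{6.2}$$

**Part (a).** Since $F\subset\Lambda$, we have $\underline{\dim}_\theta\Lambda\ge\max\{a,h\}$ and $\overline{\dim}_\theta\Lambda\ge\max\{b,h\}$. The formula for $\underline{\dim}_\theta\Lambda$ now follows from Theorem 3.

For $0\le z\le v$, the window $[\theta v-z,v-z]$ contains $[\theta(v-z),v-z]$, and enlarging a window can only decrease $\phi$. So (6.1) and (6.2) give $\overline e_\Lambda(\max\{b,h\})\le0$. This proves (a).

For part (b) we need to compare different windows.

**Lemma 6.** *For $s,t\in[0,d]$, $p\le y$ and $p'\le y'$,*
$$\phi_E^s(p,y)\le\phi_E^t(p',y')+\max\{(t-s)p',\ (t-s)y',\ ty'-sy,\ (d-s)p-(d-t)p'\}+O(1).$$

*Proof.* Consider a ball of radius $2^{-x}$, with $x\in[p',y']$, in a cover of $E$.

- If $x\in[p,y]$, keep it.
- If $x>y$, enlarge it to radius $2^{-y}$.
- If $x<p$, cover it by $O(2^{d(p-x)})$ balls of radius $2^{-p}$.

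The ratio of the new $s$-cost to the old $t$-cost $2^{-tx}$ is respectively $2^{(t-s)x}$, $2^{tx-sy}$, or $O(2^{(d-s)p-(d-t)x})$. Maximise over $x\in[p',y']$. ∎

**Part (b).** If $b\le\max\{a,h\}$, part (a) shows that both dimensions equal $\max\{a,h\}$. Assume now that $b>\max\{a,h\}$. Then $\overline{\dim}_\theta\Lambda=b$, so it suffices to prove $\underline{\dim}_\theta\Lambda\le\beta$.

For $s\in[\max\{a,h\},b)$ define
$$\kappa=\frac{d-a}{d-s},\qquad \zeta=\frac{s\kappa-a}{h}=\frac{d(s-a)}{h(d-s)},\qquad\gamma=\frac{s-h}{b-s}.\tag{6.3}$$
Then $Q(s)=h\zeta\,(d-h+\theta(d-b)\gamma)$. Take $s=\beta$, so that
$$\zeta\,(d-h+\theta(d-b)\gamma)\ge\theta(d-a).\tag{6.4}$$

Let $T\to\infty$ along a sequence on which $\phi_F^a(\theta T,T)\le o(T)$, and put $v=\kappa T$. For $z\in[0,v]$ write $p=\theta v-z$ and $y=v-z$. We claim that, uniformly in $z$,
$$\phi_F^s(p,y)\le(s-h)z+o(T).\tag{6.5}$$
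By (6.1), this gives $\underline e_\Lambda(\beta)\le0$, as required.

*Case $z\le\zeta T$.* Apply Lemma 6 with $t=a$ and $[p',y']=[\theta T,T]$. The first two terms of the maximum are nonpositive. The third is
$$aT-s(\kappa T-z)=sz-h\zeta T\le(s-h)z.$$
The fourth equals $-(d-s)z\le0$. So (6.5) holds.

*Case $z>\zeta T$.* Apply Lemma 6 with $t=b$, $y'=\min\{y,\gamma z\}$ and $p'=\theta y'$. By (6.2), $\phi_F^b(p',y')\le o(T)$. The first three terms of the maximum are at most $(b-s)y'\le(s-h)z$.

If $y'=y$, then $p\le p'$, so the fourth term is at most $(b-s)p'\le(s-h)z$. If $y'=\gamma z$, the fourth term equals
$$(s-h)z+\theta(d-a)T-z\,(d-h+\theta(d-b)\gamma).$$
This is at most $(s-h)z$ by (6.4). So (6.5) holds in this case too. ∎

## 7. Proof of Theorem 4(c)

Call $f:[0,\infty)\to[0,\infty)$ *admissible* if it is nondecreasing and $d$-Lipschitz, $f(0)=0$, and $\liminf_{x\to\infty}f(x)/x<d$.

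**Lemma 7.** *Let $f_1,f_2$ be admissible and let $0<h<d$. There is a CIFS of similarities with $\dim_{\mathrm H}\Lambda=h$ such that, for $0\le p\le y$ and $0\le t\le d$,*
$$\phi_F^t(p,y)=\max_{j=1,2}\ \min_{p\le x\le y}\big(f_j(x)-tx\big)+O(\log(2+y)).\tag{7.1}$$

*Proof.* For admissible $f$, let $E_f$ be the set of sums $\sum_{k\ge1}2^{-k}\epsilon_k$, where $\epsilon_k\in\{0,1\}^d$ and $\epsilon_k=0$ unless $\lfloor f(k)/d\rfloor>\lfloor f(k-1)/d\rfloor$.

This set is covered by $O(2^{f(x)})$ balls of radius $2^{-x}$. Its uniform measure gives each ball of that radius mass $O(2^{-f(x)})$. These two bounds imply
$$\phi^t_{E_f}(p,y)=\min_{p\le x\le y}(f(x)-tx)+O(1).$$
So $E_{f_1}\cup E_{f_2}$ satisfies (7.1) with error $O(1)$. It is compact and Lebesgue null, hence nowhere dense.

Choose $n$ with $(n^d-1)n^{-h}>1$, and divide $X=[0,1]^d$ into $n^d$ equal cubes. Place a similar copy $E$ of $E_{f_1}\cup E_{f_2}$ in the interior $X_0$ of one of them. Choose distinct points $x_1,x_2,\ldots\in X_0\setminus E$ with $\operatorname{dist}(x_i,E)\le2^{-i}$ whose set of accumulation points is $E$.

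Each $x_i$ is isolated among these points. So we may choose homotheties fixing the $x_i$, with ratios $c_i$ so small that the images of $X$ are disjoint subsets of $X_0$ and $\sum_ic_i^h<1$. In each of the other cubes place one concentric homothetic image of $X$, with the ratio $c<1/n$ determined by
$$(n^d-1)c^h+\sum_ic_i^h=1.$$
This is a CIFS with $P(h)=0$, so $\dim_{\mathrm H}\Lambda=h$.

We have $E\subset\overline F$, and all but $O(\log(e/r))$ points of $F$ lie within distance $r$ of $E$. Since $r^t\le H^t_{r,R}(E)$, property (H2) gives
$$H^t_{r,R}(E)\lesssim H^t_{r,R}(F)\lesssim\log(e/r)\,H^t_{r,R}(E).$$
This proves (7.1). ∎

For these systems, (6.1) and (7.1) with $p=y$ give the following upper bound.

**(U)** Let $\sigma\in[h,d]$. If $\max_j\sup_{x\le v}(f_j(x)-\sigma x)\le o(v)$ along some sequence $v\to\infty$, then $\underline{\dim}_\theta\Lambda\le\underline{\dim}_{\mathrm B}\Lambda\le\sigma$.

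### The value $\max\{a,h\}$

Let $f_1=f_2=f$, where $f(x)=ax$ on $[0,1]$ and $f$ has slopes $a$ and $b$ alternately on the intervals $[k!,(k+1)!]$. Then $ax\le f(x)\le bx$. On the windows $[\theta k!,k!]$, the ratio $f(x)/x$ tends uniformly to $a$ along one parity of $k$ and to $b$ along the other.

By (7.1), $\underline{\dim}_\theta F=a$ and $\overline{\dim}_\theta F=b$. Applying (U) at the right endpoints of the intervals of slope $a$ gives $\underline{\dim}_\theta\Lambda=\max\{a,h\}$.

### The values $s$ with $\max\{a,h\}<s\le\beta$

Here $Q(s)\le\theta h(d-a)$. Also $a>0$, because $a=0$ would give $Q(h)=dh$ and hence $\beta=h$.

Use the notation (6.3) and put $m=\gamma\zeta>0$, so that $(s-h)\zeta=(b-s)m$. The inequality for $Q(s)$ becomes
$$(d-s)(\theta\kappa-\zeta)\ge(s-h)\zeta+\theta(d-b)m.\tag{7.2}$$
The right side is at least $\theta(d-s)m$, and the left side is at most $\theta(d-s)(\kappa-\zeta)$. So $m\le\kappa-\zeta$, and
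$$bm=sm+(s-h)\zeta\le s\kappa-h\zeta=a.\tag{7.3}$$

**Construction.** Define
$$A(x)=\min\{sx,\ \max\{a,\ a+d(x-1)\}\},$$
$$L(x)=sx+(s-h)\zeta,\qquad D(x)=dx-\theta(d-b)m.$$
Then $ax\le A(x)\le sx$ and $A(1)=a$. Moreover $A(x)=sx$ outside $(a/s,\kappa)$. Set
$$g_{1,n}(x)=\theta A(x/\theta),\qquad g_{2,n}(x)=\max\big\{A(x),\ \min\{a,\ L(x),\ D(x)-1/n\}\big\}.$$
Both functions are nondecreasing and $d$-Lipschitz. For large $n$, both equal $sx$ outside $(1/(nd),n)$. We consider only such $n$.

Choose $T_n\to\infty$ with $T_{n+1}/((n+1)d)>n^2T_n$. Put $f_j(x)=T_n\,g_{j,n}(x/T_n)$ on $J_n=[T_n/(nd),nT_n]$, and $f_j(x)=sx$ elsewhere. These functions are admissible. Take the system given by Lemma 7.

**The lower dimension of $F$ is $a$.** We have $f_j(x)\ge ax$ everywhere. Also $f_1(\theta T_n)=a\theta T_n$ and $f_2(T_n)=aT_n$ for large $n$, and both points lie in the window $[\theta T_n,T_n]$. By (7.1), $\underline e_F(a)=0$.

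**The upper dimension of $F$ is $b$.** Clearly $f_1(x)\le bx$. Note that
$$L(x)-bx=(b-s)(m-x),\qquad D(x)-bx=(d-b)(x-\theta m).$$
So $f_2(x)>bx$ is possible only inside the disjoint open intervals $(\theta mT_n,mT_n)$. None of them contains a closed window $[\theta v,v]$. Hence $\overline e_F(b)\le0$.

The same identities and (7.3) give $g_{2,n}(x)\ge bx-1/n$ on $[\theta m,m]$. Hence $\overline e_F(b)\ge0$.

**The lower dimension of $\Lambda$ is at most $s$.** For $x\le n^2T_n$ we have $f_j(x)\le sx+dnT_n$. Apply (U) with $v=n^2T_n$.

**The lower dimension of $\Lambda$ is at least $s$.** By (6.1) and (7.1), it suffices to find, for every large $v$, an index $j$ and a shift $z\in[0,\theta v]$ such that
$$f_j(x)\ge sx+(s-h)z-o(v)\quad\text{for all }x\in[\theta v-z,v-z].\tag{7.4}$$

If $[\theta v,v]$ meets none of the intervals $(aT_n/s,\kappa T_n)$, take $j=2$ and $z=0$. Otherwise $v=\lambda T_n$ for some $n$, with $a/s<\lambda<\kappa/\theta$. If $\lambda\ge\kappa$, take $j=1$ and $z=0$; this works because $f_1(x)=sx$ on $[\theta\kappa T_n,nT_n]$.

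It remains to treat $a/s<\lambda<\kappa$. Put $\eta=(s\lambda-a)/h\in[0,\zeta]$. We claim that
$$(d-s)(\theta\lambda-\eta)\ge(s-h)\eta+\theta(d-b)m.\tag{7.5}$$
Both sides are affine in $\lambda$, so it suffices to check the endpoints. At $\lambda=\kappa$ the claim is (7.2). At $\lambda=a/s$ it reads $(d-s)a/s\ge(d-b)m$, which follows from (7.3) and $s<b$.

Now let $x\in[\theta\lambda-\eta,\lambda-\eta]$. The quantity $sx+(s-h)\eta$ is:

- at most $a$, because $x\le\lambda-\eta$ and $s\lambda-h\eta=a$;
- at most $L(x)$, because $\eta\le\zeta$;
- at most $D(x)$, by (7.5).

Therefore $g_{2,n}(x)\ge sx+(s-h)\eta-1/n$ on this interval.

Finally, $\theta\lambda-\eta$ is affine in $\lambda$ and positive at both endpoints, by $a>0$ and (7.2). So it is bounded below by a positive constant. For large $n$, the interval rescaled by $T_n$ therefore lies in $J_n$. Thus (7.4) holds with $j=2$ and $z=\eta T_n$, with error $T_n/n=o(v)$.

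Hence $\underline{\dim}_\theta\Lambda=s$. ∎
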